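\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\PP{\mathbb P}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\cS{\mathcal S}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\fM{\mathfrak M}\def\fm{\mathfrak m}\def\fc{\mathfrak c}
\def\qe{\rightarrowtail}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Symplectic leaves for singular curves of genus one]
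{The symplectic leaves for the Feigin--Odesskii brackets attached to singular curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirvasitu, Kanda, and Smith classified the symplectic leaves of the Poisson bracket on
$\PP^{n-1}$ attached to a line bundle on a smooth elliptic curve. We classify the leaves for an
ample line bundle of degree $n\ge3$ on any Gorenstein curve of genus one with trivial dualizing
sheaf, reducible and non-reduced curves included. For simple bundles of higher rank we classify
them by inequalities between dimensions of Hom spaces, on a class of curves containing all
non-multiple Kodaira fibers. On a reduced curve these inequalities give the classification in
every rank if and only if the curve is a local complete intersection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$, sheaves are coherent, and $\hom$ means $\dim\Hom$.

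Throughout, $C$ is a \textsf{genus one curve}: a projective Gorenstein scheme of pure dimension
one with $\omega_C\cong\cO_C$ and $H^0(\cO_C)=\CC$. It may be reducible or non-reduced. We write
$\cO$ for $\cO_C$.

\subsection{Poisson brackets from genus one curves}

Call a sheaf \textsf{positive} if each of its non-zero quotients $R$ has $\chi(R)>0$. Fix a
positive vector bundle $\cV$ on $C$ that is simple, i.e., $\End(\cV)=\CC$. Let $k$ be its rank and
$n=\chi(\cV)$ its degree. Positivity is automatic if $n>0$ and $\det\cV$ is nef
(Lemma~\ref{lem.pos}). The space
\[
\PP_\cV\;:=\;\PP\Ext^1(\cV,\cO)\;=\;\PP H^0(\cV)^*\;\cong\;\PP^{n-1}
\]
carries a Poisson bracket $\Pi$, recalled in \S\ref{ssect.Pi}. For smooth $C$ it is the bracket
$q_{n,k}$ of Feigin--Odesskii \cite{FO} and Polishchuk \cite{P}. Hua and Polishchuk \cite{HP1}
extended the construction to singular curves in order to build linear families of compatible
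brackets from anticanonical systems on surfaces.

\subsection{The homological leaves $L(\cE)$}

A point $\xi\in\PP_\cV$ is the class of a non-split sequence
\begin{equation}\label{eq.xi}
0\longrightarrow\cO\xrightarrow{\ f\ }\cE_\xi\xrightarrow{\ \pi\ }\cV\longrightarrow0.
\end{equation}
Let $\Bun$ be the set of isomorphism classes of vector bundles of rank $k+1$ and determinant
$\det\cV$. As in \cite{CKS}, the \textsf{homological leaf} of $\cE\in\Bun$ is
$L(\cE):=\{\xi\mid\cE_\xi\cong\cE\}$. The main problem is to decide which of these sets are
non-empty.

\subsection{Matrices of linear forms and partial secant varieties}

Given a positive sheaf $X$, choose bases $\{u_a\}$ of $\Hom(X,\cV)$ and $\{s_b\}$ of $H^0(X)$.
Then $\Phi_X:=(u_as_b)$ is a matrix of linear forms on $\PP_\cV$. For line bundles on a smooth
curve these are Room's matrices, which cut out the partial secant varieties \cite[\S2]{CKS}.

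Now let $C$ be integral and let $\cV=\cL$ be a line bundle with $n\ge3$, so that
$C\subseteq\PP_\cL$. Let $J_d$ be the set of isomorphism classes of rank-one torsion-free sheaves
$F$ with $\chi(F)=d$, and put $F^\vee:=\mathcal Hom(F,\cO)$. For $F\in J_d$ with $d\ge1$, let
$|F|=\PP H^0(F)\cong\PP^{d-1}$ be the set of length-$d$ subschemes $D\subseteq C$ whose ideal
$I_D$ is isomorphic to $F^\vee$. With $\overline D$ denoting the linear span, define
\[
\Sec_F:=\bigcup_{D\in|F|}\overline D,\qquad
\Sec_d:=\bigcup_{F\in J_d}\Sec_F,\qquad \Sec_0:=\varnothing .
\]

\subsection{Main results}

The first two theorems hold on every genus one curve.

\begin{theorem}\label{thm.leaves}
The symplectic leaves of $(\PP_\cV,\Pi)$ are the non-empty sets $L(\cE)$. Each is a smooth
irreducible locally closed subvariety of dimension $n-\dim\End(\cE)$. Two points $\xi,\xi'$ lie on
the same leaf if and only if $\rank\Phi_X(\xi)=\rank\Phi_X(\xi')$ for all positive $X$ with
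$\chi(X)\le n$.
\end{theorem}

\begin{theorem}\label{thm.line}
Let $\cV=\cL$ be an ample line bundle with $n\ge3$, and let $\cE\in\Bun$. Then
$L(\cE)\ne\varnothing$ if and only if $\cE$ is positive.
\end{theorem}

In higher rank, positivity is not enough. By Lemma~\ref{lem.pos}, every middle term of
\eqref{eq.xi} satisfies the following condition.
\begin{itemize}
\item[$(*)$] $\cE$ is positive, and $\hom(X,\cE)\le\hom(X,\cV)$ for all positive $X$ with
$\chi(X)\le n$.
\end{itemize}

\begin{theorem}\label{thm.crit}
Suppose that either
\begin{enumerate}
\item[(a)] $C$ is a reduced local complete intersection, or
\item[(b)] $C$ is a divisor on a smooth surface, and each of its components of multiplicity
$\ge2$ has self-intersection $\ge-2$.
\end{enumerate}
Then, for every $\cV$ and every $\cE\in\Bun$, we have $L(\cE)\neq\varnothing$ if and only if $(*)$
holds.
\end{theorem}

Among reduced curves, hypothesis (a) is optimal.

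\begin{theorem}\label{thm.sharp}
If $C$ is reduced and is not a local complete intersection, there are a simple positive bundle
$\cV$ of rank $11$ and a bundle $\cE\in\Bun$ satisfying $(*)$ with $L(\cE)=\varnothing$.
\end{theorem}

On integral curves the description of the leaves by secant varieties survives, provided
non-invertible sheaves are allowed.

\begin{theorem}\label{thm.sec}
Let $C$ be integral and let $\cV=\cL$ be a line bundle with $n\ge3$. The symplectic leaves are
\begin{enumerate}
\item $\Sec_F-\Sec_{d-1}$, of dimension $2d-2$, where $1\le d\le\frac n2$ and $F\in J_d$ is not an
invertible square root of $\cL$;
\item for $n=2d$ and each invertible square root $F$ of $\cL$, the set of points of
$\Sec_F-\Sec_{d-1}$ lying on $\overline D$ for exactly one $D\in|F|$, of dimension $n-2$, and the
set of those lying on a pencil of such planes, of dimension $n-4$;
\item for $n=2d+1$, the open set $\PP_\cL-\Sec_d$.
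\end{enumerate}
The only repetition is that $F$ and $F^\vee\otimes\cL$ give the same leaf when $n=2d$.
\end{theorem}

For $k\ge2$ we do not determine whether $(*)$ is sufficient on the non-reduced curves not covered
by (b).

\subsection{Special cases and earlier work}

\begin{enumerate}
\item For smooth $C$ and $k=1$, Theorems~\ref{thm.leaves}, \ref{thm.line}, and \ref{thm.sec} give
the classification of Chirvasitu, Kanda, and Smith \cite{CKS}.
\item Theorem~\ref{thm.crit} applies to every plane cubic, every cycle of projective lines, every
non-multiple Kodaira fiber, and every anticanonical divisor on a weak del Pezzo surface.
\item For smooth $C$ and any $k$, the equality of symplectic and homological leaves was asserted
in \cite{FO} and proved in \cite{Ch}; see also \cite{GM}. The formula for the rank of $\Pi$ is
\cite[Prop.~2.3]{HP1}, and \cite{HP2} describes the corresponding foliation at the level of
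derived stacks. The first two assertions of Theorem~\ref{thm.leaves} are a direct extension of
these results. Brackets from cycles of projective lines are related to positroid varieties in
\cite{HP3}.
\item For smooth $C$, a criterion for $L(\cE)\ne\varnothing$ involving only the Harder--Narasimhan
polygon is stated in \cite[Thm.~C]{Ch}. As stated there it is not sufficient. If $(n,k)=(8,3)$ and
$N^{\otimes4}\cong\det\cV$, then $N^{\oplus4}$ is semistable, but its endomorphism algebra has
dimension $16>n$.
\item Reducible curves can behave very differently from smooth ones. For $n$ concurrent lines in
$\PP^{n-1}$ there is a family of two-dimensional leaves indexed by $M_{0,n}$
(Example~\ref{ex.lines}).
\end{enumerate}

\subsection{Content and methods}

Section~\ref{sect.pos} concerns positive sheaves, and Section~\ref{sect.leaves} proves
Theorem~\ref{thm.leaves}. On singular curves there is in general no substitute for Atiyah's list
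of bundles, so the proof of Theorem~\ref{thm.crit} uses no classification of bundles.
Section~\ref{sect.crit} shows that $(*)$ is sufficient whenever the stack of pure sheaves on $C$
has dimension $\le0$, and Section~\ref{sect.dim} proves that bound in cases (a) and (b).
Sections~\ref{sect.sharp} and~\ref{sect.line} prove the remaining theorems.

Several ideas are borrowed. Counting homomorphisms according to their kernels follows Schofield
\cite{Sc} and Crawley-Boevey \cite{CB}. Lemma~\ref{lem.compare} is a variant of Auslander's theorem
that Hom dimensions determine a module \cite{Au}, proved in the manner of Lov\'asz \cite{Lo}.
Section~\ref{sect.dim} describes sheaves through the normalization as in \cite{DG}; related
estimates on surfaces are in \cite{Y}. Theorem~\ref{thm.sharp} transplants a phenomenon exhibited
by Kerkmann and Reineke \cite{KR}: for the three-arrow Kronecker quiver, $N^2$ can embed in $M^2$
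although $N$ does not embed in $M$.

\section{Preliminary results about positive sheaves}\label{sect.pos}

\subsection{Positivity}

For a vector bundle $P$ and a sheaf $X$, Serre duality gives
\[
\Ext^1(X,P)\cong\Hom(P,X)^*,\qquad \Hom(X,P)\cong\Ext^1(P,X)^*.
\]
If $Z\subsetneq C$ is a closed subscheme, then $\Hom(\cO_Z,\cO)=0$, so $H^1(\cO_Z)=0$. Since
$\chi(\cO)=0$,
\begin{equation}\label{eq.ideal}
\chi(I)=-\chi(\cO/I)<0\quad\text{for every ideal } I\ne0,\cO .
\end{equation}
It also follows that if $C$ is not integral, each of its reduced irreducible components is a
$\PP^1$.

\begin{lemma}\label{lem.pos}
\begin{enumerate}
\item Quotients and extensions of positive sheaves are positive. If $X$ is positive, then
$\Hom(X,\cO)=0=H^1(X)$.
\item Every sheaf $G$ has a largest positive subsheaf $G_+$, and all subsheaves of $G/G_+$ have
$\chi\le0$. Among subsheaves of $G$, the sheaf $G_+$ maximizes $\chi$ and is contained in every
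other maximizer.
\item A non-split extension of a positive sheaf by $\cO$ is positive.
\item A simple bundle of positive degree with nef determinant is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from the definition, \eqref{eq.ideal}, and duality.

(2) A sheaf with $\chi>0$ has a non-zero positive subsheaf. Indeed, if it is not positive, pass to
the kernel of a non-zero quotient with $\chi\le0$. Such a quotient has one-dimensional support, so
the process stops. By (1), $G_+$ exists and $G/G_+$ has no non-zero positive subsheaf, which
proves the first assertion. For $Y\subseteq G$ we get
$\chi(Y)\le\chi(Y\cap G_+)\le\chi(G_+)$, and the last inequality is strict unless
$Y\supseteq G_+$.

(3) Let $R\ne0$ be a quotient of the extension with $\chi(R)\le0$, and let $\cO/I$ be the image of
$\cO$ in $R$. The quotient of $R$ by $\cO/I$ is positive. By \eqref{eq.ideal} this quotient is
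zero and $I=0$, so the extension splits.

(4) Let $R$ be a proper non-zero quotient of such a bundle $P$. Simplicity gives $\Hom(R,P)=0$. By
duality and Riemann--Roch,
$0<\hom(P,R)=\chi(P^\vee\otimes R)\le\rank(P)\,\chi(R)$.
\end{proof}

\subsection{Quasi-embeddings}

For a map $\phi:X\to M$ of positive sheaves put $\kappa(\phi):=(\ker\phi)_+$. Call $\phi$ a
\textsf{quasi-embedding} if $\kappa(\phi)=0$ or, equivalently, if $\Hom(T,\phi)$ is injective for
every positive $T$. We write $X\qe M$ if a quasi-embedding exists.

Quasi-embeddings compose, and every $\phi$ induces a quasi-embedding $X/\kappa(\phi)\to M$. Since
$\chi(M)-\chi(X)=\chi(\coker\phi)-\chi(\ker\phi)$, a quasi-embedding $\phi:X\to M$ satisfies
\begin{equation}\label{eq.chi}
\chi(X)\le\chi(M),\quad\text{with equality only if $\phi$ is surjective.}
\end{equation}
Families of subsheaves of $X$ are regarded as subsets of the Quot scheme of $X$.

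\begin{lemma}\label{lem.count}
Let $X$ and $M$ be positive. There is no quasi-embedding $X\to M$ if and only if there is a
non-empty constructible family $\cS$ of non-zero positive subsheaves of $X$ such that
\begin{equation}\label{eq.count}
X/Y\qe M\quad\text{and}\quad \dim\cS+\hom(X/Y,M)=\hom(X,M)\qquad\text{for all }Y\in\cS.
\end{equation}
In that case $\cS$ may be taken irreducible and locally closed.
\end{lemma}

\begin{proof}
The subsheaves $Y\subseteq X$ with $\chi(Y)>0$ have finitely many Hilbert polynomials, because
$\chi(Y)\le h^0(X)$. They therefore form a projective scheme $Q$. The set
$\{(\phi,Y)\mid\phi|_Y=0\}$ is closed in $\Hom(X,M)\times Q$. Its projection is
$\Delta:=\{\phi\mid\kappa(\phi)\ne0\}$, so $\Delta$ is closed.

By Lemma~\ref{lem.pos}(2), $\kappa(\phi)$ is singled out in the fiber over $\phi\in\Delta$ by its
Hilbert polynomial: first maximize the constant term, then minimize the linear coefficient. Hence
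$\kappa:\Delta\to Q$ has constructible graph. Its fiber over a positive $Y$ is the open set of
quasi-embeddings in $\Hom(X/Y,M)$.

If \eqref{eq.count} holds, then $\kappa^{-1}(\cS)$ has dimension $\hom(X,M)$, so
$\Delta=\Hom(X,M)$. Conversely, suppose $\Delta=\Hom(X,M)$. Divide the image of $\kappa$ into
finitely many irreducible locally closed sets on which $\hom(X/Y,M)$ is constant, and take one
whose preimage is dense.
\end{proof}

\begin{lemma}\label{lem.compare}
Let $M,N$ be positive, and let $\cW$ be a class of positive sheaves. Suppose that for each
$X\in\cW$ we have $\hom(X,M)=\hom(X,N)$, and $X/\kappa(\phi)\in\cW$ for every map $\phi$ from $X$
to $M$ or $N$. Then, for $X\in\cW$, $X\qe M$ if and only if $X\qe N$.
\end{lemma}

\begin{proof}
Use induction on $\chi(X)$, the case $X=0$ being trivial. Suppose there is no quasi-embedding
$X\to N$, and take a family $\cS$ as in Lemma~\ref{lem.count} for $(X,N)$. For $Y\in\cS$, the
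sheaf $X/Y$ lies in $\cW$ and has smaller $\chi$, so $X/Y\qe M$. The equality of Hom dimensions
shows that $\cS$ satisfies \eqref{eq.count} for $(X,M)$ as well. Thus there is no quasi-embedding
$X\to M$. The converse is symmetric.
\end{proof}

\section{The symplectic leaves and the sets $L(\cE)$}\label{sect.leaves}

\subsection{The bivector}\label{ssect.Pi}

Represent a point of $\PP_\cV$ by $\xi\in\Ext^1(\cV,\cO)=H^0(\cV)^*$, and write $\cE=\cE_\xi$. The
tangent space there is $\Ext^1(\cV,\cO)/\CC\xi$ and the cotangent space is
$\xi^\perp\subseteq H^0(\cV)$. The trace identifies $\Ext^1(\cV,\cV)$ with $\CC$, so the long exact
sequences of \eqref{eq.xi} give
\begin{equation}\label{eq.perp}
\xi^\perp=\pi H^0(\cE)=\Hom(\cE,\cV)f,\qquad
\CC\xi=\{\eta\in\Ext^1(\cV,\cO)\mid\eta\cdot\pi=0\}.
\end{equation}
Up to a non-zero constant, the Poisson bivector constructed in \cite[\S\S3--4]{HP1} is the Massey
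product
\begin{equation}\label{eq.Pi}
\Pi_\xi(\varphi f)\cdot\pi=\xi\cdot\varphi\ \in\ \Ext^1(\cE,\cO),\qquad\varphi\in\Hom(\cE,\cV).
\end{equation}
This is the formula of \cite[Lem.~2.1]{HP1}, written there for smooth curves. We take it as the
definition of $\Pi$.

\subsection{Proof of Theorem~\ref{thm.leaves}}

Suppose $L(\cE)\ne\varnothing$. Then $\cE$ is positive. The set $\Epi(\cE,\cV)$ of surjections is
open in a vector space, hence irreducible. The kernel of each $\pi\in\Epi(\cE,\cV)$ is a line
bundle, trivial because $\det\cE\cong\det\cV$. The resulting extension does not split because
$\Hom(\cE,\cO)=0$. By \eqref{eq.perp}, its class $\Psi(\pi)$ is the kernel of
$\eta\mapsto\eta\cdot\pi$. Thus $\Psi:\Epi(\cE,\cV)\to\PP_\cV$ is a morphism with image $L(\cE)$.

Differentiating $\xi\cdot\pi=0$ gives $d\Psi_\pi(\varphi)\cdot\pi=-\xi\cdot\varphi$. By
\eqref{eq.Pi}, therefore,
\[
d\Psi_\pi(\varphi)=-\Pi_\xi(\varphi f),
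\]
so $d\Psi_\pi$ and $\Pi_\xi$ have the same image. The kernel of $d\Psi_\pi$ is
$\pi\End(\cE)\cong\End(\cE)$. Since $\cV$ is simple and positive and \eqref{eq.xi} does not split,
$\Hom(\cV,\cE)=0$, whence $\hom(\cE,\cV)=\chi(\cE^\vee\otimes\cV)=n$. So $\Psi$ has constant rank
$n-\dim\End(\cE)$.

By the constant rank theorem, $\Psi$ maps small open sets onto open pieces of symplectic leaves.
Its source is connected, so $L(\cE)$ is an open subset of one leaf. Leaves are connected and the
sets $L(\cE)$ partition $\PP_\cV$, so $L(\cE)$ is the whole leaf.

Being constructible, $L(\cE)$ contains a smooth dense Zariski-open subset of its closure.
Compositions of local Hamiltonian flows preserve $L(\cE)$ and carry any of its points to any other.
Hence, analytically near each of its points, $L(\cE)$ is smooth and coincides with its closure.
Together with constructibility, this shows that $L(\cE)$ is smooth and Zariski locally closed.

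Finally, let $X$ be positive. Then $\Hom(X,\cE_\xi)$ is the kernel of
$\Hom(X,\cV)\to\Ext^1(X,\cO)=H^0(X)^*$, a map with matrix $\Phi_X(\xi)$. Thus
\begin{equation}\label{eq.rank}
\hom(X,\cE_\xi)=\hom(X,\cV)-\rank\Phi_X(\xi),
\end{equation}
and the ranks are constant on leaves. Suppose they agree at $\xi$ and $\xi'$.
Lemma~\ref{lem.compare}, applied to the class of positive sheaves with $\chi\le n$, gives a
quasi-embedding $\cE_\xi\to\cE_{\xi'}$. By \eqref{eq.chi} it is surjective, hence an isomorphism.
\qed

\section{The bundles $\cE$ for which $L(\cE)\neq\varnothing$}\label{sect.crit}

Let $\fM_C$ be the stack of \textsf{pure} sheaves on $C$, i.e., those with no non-zero subsheaf of
finite length. As usual, automorphisms count negatively in the dimension of a stack.
Theorem~\ref{thm.crit} follows from the next theorem and
Propositions~\ref{prop.red} and~\ref{prop.surf}.

\begin{theorem}\label{thm.key}
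Suppose $\dim\fM_C\le0$. If $\cE\in\Bun$ satisfies $(*)$, then $L(\cE)\ne\varnothing$.
\end{theorem}

\begin{proof}
It suffices to show that $\cE\qe\cV$. Indeed, $\chi(\cE)=n$, so a quasi-embedding $\cE\to\cV$ is
surjective by \eqref{eq.chi}. Its kernel is $\cO$, and the sequence does not split because $\cE$
is positive.

\smallskip
\emph{Step 1: admissible sheaves.} Call $X$ \textsf{admissible} if it is positive, $\chi(X)\le n$,
and $\Hom(\cV,X)=0$. The function $\theta(X):=-\chi(\cV^\vee\otimes X)$ is additive. By duality
and $(*)$, an admissible $X$ satisfies
\begin{equation}\label{eq.adm}
\hom(X,\cE)\le\hom(X,\cV)=\theta(X).
\end{equation}

The bundle $\cE$ is admissible. For if $J\ne0$ is the image of a map $\cV\to\cE$, then
$\Hom(J,\cV)\ne0$ by $(*)$, so $J\cong\cV$ by simplicity. Then $\cE/J$ is a non-zero quotient with
$\chi=0$, which is impossible.

Consequently $X$ is admissible whenever $X\qe\cE$. It is also admissible whenever $X\qe\cV$ and
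$\chi(X)<n$: a non-zero map $\cV\to X$ would make $\cV$ a direct summand of $X$, forcing
$\chi(X)\ge n$. Finally, positive subsheaves of admissible sheaves are admissible.

\smallskip
\emph{Step 2: tight sheaves.} Call an admissible $X$ \textsf{tight} if $\hom(X,\cE)=\theta(X)$.
Suppose $0\to Y\to X\to J\to0$ is exact, $Y$ and $J$ are admissible, and $X$ is a direct sum of
tight sheaves. Then $J$ is tight, because
\begin{equation}\label{eq.tight}
\theta(X)=\hom(X,\cE)\le\hom(Y,\cE)+\hom(J,\cE)\le\theta(Y)+\theta(J)=\theta(X).
\end{equation}
By Step 1, it follows that $X/\kappa(\phi)$ is tight whenever $X$ is tight and $\phi$ maps $X$ to
$\cE$ or $\cV$. So Lemma~\ref{lem.compare} applies:
\begin{equation}\label{eq.transfer}
\text{if $X$ is tight and $X\qe\cE$, then $X\qe\cV$.}
\end{equation}

\smallskip
\emph{Step 3: a universal tight sheaf.} Among quasi-embeddings $\iota:K\to\cE$ with $K$ tight
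(possibly zero), choose one with $\chi(K)$ maximal and, subject to that, with the linear
coefficient of the Hilbert polynomial of $K$ minimal. We claim that every map $u:X\to\cE$ with $X$
tight factors through $\iota$.

Put $Y:=\kappa\big((\iota,u):K\oplus X\to\cE\big)$ and $K':=(K\oplus X)/Y$. The map $K\to K'$ is a
quasi-embedding because $\iota$ is. So $\chi(K)\le\chi(K')$, and therefore
$\chi(Y)\le\chi(X)\le n$. Thus $Y$ and $K'$ are admissible, and $K'$ is tight by \eqref{eq.tight}.
Maximality and \eqref{eq.chi} show that $K\to K'$ is surjective. Minimality shows that it is an
isomorphism. The claim follows.

\smallskip
\emph{Step 4: conclusion.} Suppose there is no quasi-embedding $\cE\to\cV$. Take an irreducible
locally closed family $\cS$ as in Lemma~\ref{lem.count} for $(\cE,\cV)$, and shrink it so that
$\hom(Y,\cE)$ is constant. For $Y\in\cS$ both $Y$ and $\cE/Y$ are admissible, so \eqref{eq.count}
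says that
\[
\dim\cS=\theta(\cE)-\theta(\cE/Y)=\theta(Y).
\]
The fiber of the classifying map $\cS\to\fM_C$ over $Y$ consists of injections $Y\to\cE$. Since
$\dim\fM_C\le0$, we get $\dim\cS\le\hom(Y,\cE)$. By \eqref{eq.adm}, every $Y\in\cS$ is tight.

By Step 3, each $Y\in\cS$ is the isomorphic image under $\iota$ of a subsheaf $Y'\subseteq K$,
which is unique because $\iota$ is a quasi-embedding. The correspondence $Y\leftrightarrow Y'$ is
constructible and bijective, so the sheaves $Y'$ form a constructible family $\cS'$ of dimension
$\theta(Y)$. The kernel of $K/Y'\to\cE/Y$ is isomorphic to $\ker\iota$, so
$K/Y'\qe\cE/Y\qe\cV$. In particular $K/Y'$ is admissible, and
\[
\dim\cS'+\hom(K/Y',\cV)=\theta(Y)+\theta(K/Y')=\hom(K,\cV).
\]
By Lemma~\ref{lem.count} there is no quasi-embedding $K\to\cV$. This contradicts
\eqref{eq.transfer}.
\end{proof}

\section{The dimension of the stack $\fM_C$}\label{sect.dim}

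\subsection{Reduced curves}\label{ssect.red}

A curve with trivial dualizing sheaf has no disconnecting node. By Smyth's classification
\cite[\S3.1 and Appendix~A]{Sm}, a reduced genus one curve is therefore smooth, a cycle of
projective lines (the nodal cubic included), or one of the following curves $C_m$, $m\ge1$.

The normalization of $C_m$ consists of $m$ lines $\ell_i$ with coordinates $t_i$. The points
$t_i=0$ lie over the only singular point $o$. A tuple of germs $(g_i)$ is regular at $o$ if and
only if
\begin{equation}\label{eq.mfold}
g_1(0)=\dots=g_m(0)\quad\text{and}\quad\textstyle\sum_ig_i'(0)=0 .
\end{equation}
This singularity is planar for $m\le3$ and an intersection of two quadric cones for $m=4$. For
$m\ge5$ it has embedding dimension $m-1$ and multiplicity $m<2^{m-2}$, so it is not a complete
intersection.

\begin{proposition}\label{prop.red}
If $C$ is a reduced local complete intersection, then $\dim\fM_C\le0$.
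\end{proposition}

\begin{proof}
On a smooth curve of genus $g$, the stack of rank-$r$ bundles has dimension $(g-1)r^2$. So assume
$C$ is singular, with normalization $\nu:\widetilde C\to C$ and conductor $\fc$.

For a pure sheaf $Y$, let $\widetilde Y$ be $\nu^*Y$ modulo torsion, and let $r_i$ be its rank on
the $i$th line. Then $\fc\widetilde Y\subseteq Y\subseteq\widetilde Y$. Hence $Y$ is determined by
$\widetilde Y$ and the $\cO$-submodule $M=Y/\fc\widetilde Y$ of $\widetilde Y/\fc\widetilde Y$,
which generates the latter over $\cO_{\widetilde C}$. The bundles $\widetilde Y$ form a stack of
dimension $-\sum r_i^2$. It remains to show that $M$ depends on at most $\sum r_i^2$ parameters.

On a cycle, the node joining branches of ranks $r_i$ and $r_{i+1}$ contributes a subspace of
$\CC^{r_i+r_{i+1}}$. This gives at most $(r_i+r_{i+1})^2/4\le(r_i^2+r_{i+1}^2)/2$ parameters, and
we sum over the nodes.

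On $C_m$, write $\widetilde Y/\fc\widetilde Y=F\oplus tF$, where $F=\bigoplus F_i$ and
$\dim F_i=r_i$. Write $M\cap tF=tH$, put $\rho=\dim F/H$, and let $y_i:F_i\to F/H$ be the natural
maps. If $x+tx'\in M$, multiplying by the regular function $t_i-t_j$ shows that
$y_i(x_i)=y_j(x_j)$. Since $M$ projects onto each $F_i$, the $y_i$ have the same image, so all are
surjective.

Put $s=\sum r_i-m\rho$. The space $F_H=\{x\in F\mid y_1(x_1)=\dots=y_m(x_m)\}$ has dimension
$s+\rho$, and $M/tH$ is a subspace of the $(s+2\rho)$-dimensional space $F_H\oplus t(F/H)$.
Choosing first $H$ and then $M/tH$ gives at most
\[
\rho\big((m-1)\rho+s\big)+\frac{(s+2\rho)^2}4=m\rho^2+2\rho s+\frac{s^2}4
\]
parameters. For $m\le4$ this is at most $(m\rho+s)^2/m\le\sum r_i^2$.
\end{proof}

\subsection{Divisors on surfaces}

\begin{proposition}\label{prop.surf}
In case {\rm(b)} of Theorem~\ref{thm.crit}, $\dim\fM_C\le0$.
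\end{proposition}

\begin{proof}
By Proposition~\ref{prop.red} we may assume that $C$ is not integral. Write $C=B_1+\dots+B_N$ on
the surface $S$, with repetitions allowed and each $B_j\cong\PP^1$.

Let $Y$ be pure, put $B=B_1$, and let $F$ be the kernel of $Y\to Y(B)$. Then $F$ is a vector bundle
on $B$, of rank $r_1$ say, and $Y''=Y/F\subseteq Y(B)$ is a pure sheaf on $B_2+\dots+B_N$.
Repeating the construction defines $r_2,\dots,r_N$.

Fix $Y''$, and put $G_i=\mathcal Tor_i^{\cO_S}(Y'',\cO_B)$. Then
$\Hom_S(Y'',F)=\Hom_B(G_0,F)$, and there is an exact sequence
\[
0\to\Ext^1_B(G_0,F)\to\Ext^1_S(Y'',F)\to\Hom_B(G_1,F)\to0 .
\]
If $x$ is a local equation of $B$, the map $G_1\to F$ attached to $Y$ sends the class of $y$ to
$xy$. It is injective by the definition of $F$.

Below, $\chi(-,-)$ is the Euler form on $B$. A pair $(F,\,G_1\hookrightarrow F)$ is an extension of
a sheaf $F'$ on $B$ by $G_1$. These pairs form a stack of dimension
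\[
-\chi(F',F')-\chi(F',G_1)=\chi(G_1,F)-r_1^2 .
\]
The remaining choice of extension, modulo $\Hom_S(Y'',F)$, contributes $-\chi(G_0,F)$. The sheaves
$G_0$ and $G_1$ have equal rank, and $\deg G_0-\deg G_1=B\cdot c_1(Y'')$. So the total is
$-r_1^2+r_1B\cdot c_1(Y'')$. By induction, the sheaves with given $r_1,\dots,r_N$ form a locus of
dimension at most
\[
\delta:=-\sum_jr_j^2+\sum_{j<l}r_jr_l\,B_j\cdot B_l .
\]

Adjunction and $\omega_C\cong\cO$ give $C\cdot B_j=B_j^2+2$. Hence
$2\delta=(\sum r_jB_j)^2-\sum r_j^2\,C\cdot B_j$. Now write $C=\sum m_a\Gamma_a$ with distinct
components $\Gamma_a$, and let $x_a$ be the mean of those $r_j$ with $B_j=\Gamma_a$. The sum of
their squares is at least $m_ax_a^2$, with equality if $m_a=1$. If $m_a\ge2$, then
$C\cdot\Gamma_a\ge0$ by hypothesis. Therefore
\[
2\delta\le\Big(\sum_am_ax_a\Gamma_a\Big)^2-\sum_am_ax_a^2\,C\cdot\Gamma_a
=-\sum_{a<b}m_am_b(\Gamma_a\cdot\Gamma_b)(x_a-x_b)^2\le0 .\qedhere
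\]
\end{proof}

This completes the proof of Theorem~\ref{thm.crit}. On integral curves, where the slope is
$\chi/\rank$, only stable sheaves need to be tested.

\begin{corollary}
Let $C$ be integral and $\cE\in\Bun$. Then $L(\cE)\ne\varnothing$ if and only if all
Harder--Narasimhan slopes of $\cE$ lie in $(0,\frac nk)$ and
$\hom(T,\cE)\le n\rank T-k\chi(T)$ for every stable $T$ with slope in that interval.
\end{corollary}

\begin{proof}
Here $\theta(T)=n\rank T-k\chi(T)$. The proof of Lemma~\ref{lem.pos}(4) shows that $\cV$ is stable,
so $\hom(T,\cV)=\theta(T)$ if all slopes of $T$ are less than $\frac nk$.

Suppose $L(\cE)\ne\varnothing$. The slopes of $\cE$ are positive. A stable subsheaf of maximal
slope maps non-trivially to $\cV$ and is not isomorphic to it, so its slope is less than
$\frac nk$. The inequalities follow from \eqref{eq.rank}.

Conversely, assume the stated conditions, so that $\cE$ is positive. Let $X$ be positive, and let
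$X'$ be its quotient by the torsion and the Harder--Narasimhan part of slope $\ge\frac nk$.
Filtering $X'$ by stable sheaves gives
$\hom(X,\cE)=\hom(X',\cE)\le\theta(X')\le\hom(X,\cV)$. So $(*)$ holds.
\end{proof}

\section{The failure of $(*)$ on the curves $C_m$, $m\ge5$}\label{sect.sharp}

\subsection{Bundles from configurations of subspaces}

Let $C=C_m$ with $m\ge3$, and let $p_i\in\ell_i$ be the pole of $t_i$. A \textsf{configuration}
$\mathbf U$ is a vector space $U$ with subspaces $U_1,\dots,U_m$. Let
$\cB(\mathbf U)\subseteq U\otimes\cO(\sum p_i)$ be the bundle of sections whose polar part at $p_i$
lies in $U_i$. The functor $\cB$ takes sequences that are exact on $U$ and on each $U_i$ to exact
sequences.

The restriction of $\cB(\mathbf U)$ to $\ell_i$ is
$(U_i\otimes\cO_{\ell_i}(1))\oplus(U/U_i\otimes\cO_{\ell_i})$. Hence the value at $o$ of any map
$\cB(\mathbf U)\to\cB(\mathbf U')$ is a morphism of configurations. By \eqref{eq.mfold}, the maps
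vanishing at $o$ are the tuples
\begin{equation}\label{eq.beta}
(t_i\beta_i),\qquad\beta_i\in\Hom(U/U_i,U_i'),\qquad\textstyle\sum\beta_i=0\ \text{ in }\Hom(U,U').
\end{equation}

\begin{example}\label{ex.lines}
Let $m=n\ge3$ and $\cV=\cO(\sum p_i)$, and let $\mathbf U$ consist of $n$ distinct lines in
$\CC^2$. By \eqref{eq.beta}, $\End\cB(\mathbf U)$ is a local algebra of dimension $1+(n-3)$. A
vector outside these lines exhibits $\cB(\mathbf U)$ as an extension of $\cV$ by $\cO$, necessarily
non-split. So $L(\cB(\mathbf U))$ is a two-dimensional leaf, and distinct points of $M_{0,n}$ give
distinct leaves.
\end{example}

Now let $m\ge5$. Let $e_1,e_2,e_3$ be the standard basis of $\CC^3$. For a linear space $R$ of
$3\times3$ matrices, define $\mathbf U(R)$ by
\[
U=R\oplus\CC^3,\quad U_i=\{(A,Ae_i)\mid A\in R\}\ \ (i\le3),\quad U_4=R\oplus0,\quad
U_5=0\oplus\CC^3,
\]
and $U_i=0$ for $i>5$. The morphisms $\mathbf U(R)\to\mathbf U(R')$ are the maps
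$(A,v)\mapsto(gA,gv)$, where $g$ is a matrix with $gR\subseteq R'$. With $\mathrm{Sym}$ denoting
the symmetric matrices, put
\[
\cV_0=\cB(\mathbf U(\mathfrak{sl}_3)),\qquad K_0=\cB(\mathbf U(\mathrm{Sym})),\qquad
N_0=\cO(p_1+p_2+p_3+p_4).
\]
These bundles have ranks $11$, $9$, and $1$. In this section exponents denote direct sums.

\begin{lemma}\label{lem.skew}
\begin{enumerate}
\item $\cV_0$ is simple.
\item No map $K_0\to\cV_0$ is injective on the fiber at $o$.
\item There is an exact sequence $0\to K_0^2\to\cV_0^2\to N_0^4\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only scalars $g$ satisfy $g\,\mathfrak{sl}_3\subseteq\mathfrak{sl}_3$. So the natural map
$\End(U)\to\bigoplus\Hom(U_i,U/U_i)$ has one-dimensional kernel. Its source has dimension $121$ and
its target has dimension $5\cdot24=120$, so it is surjective. Its transpose
$(\beta_i)\mapsto\sum\beta_i$ is therefore injective. Now use \eqref{eq.beta}.

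(2) The condition $g\,\mathrm{Sym}\subseteq\mathfrak{sl}_3$ says that $g$ is skew-symmetric, and
skew-symmetric $3\times3$ matrices are singular.

(3) The map $(v,w)\mapsto(e_1\times v+e_2\times w,\ e_2\times v+e_3\times w)$ is a $2\times2$ block
matrix with skew-symmetric blocks. Its first component vanishes only if $v_3=w_3=0$ and $v_2=w_1$,
and its second only if $v_1=w_1=0$ and $v_3=w_2$. So it is invertible, and it defines an injective
morphism $\mathbf U(\mathrm{Sym})^2\to\mathbf U(\mathfrak{sl}_3)^2$. The cokernel on $U$ has
dimension $16-12=4$. The cokernels on $U_1,\dots,U_4$ map isomorphically to it, and the others are
zero. Apply $\cB$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.sharp}}

By \S\ref{ssect.red}, $C=C_m$ with $m\ge5$. Put $d=\hom(K_0,N_0^2)$ and fix $d+1$ smooth points on
each line. Twist $K_0,\cV_0,N_0$ by one sufficiently ample line bundle to obtain $K,\cV,N$. We may
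assume that these are globally generated with $H^1=0$, hence positive, and that $H^0(K)$ surjects
onto the direct sum of the fibers at the chosen points.

A non-zero map $u:K\to N^2$ is non-zero on some line. There its entries have degree $\le1$, so it
vanishes at no more than one point of that line. Thus $\dim uH^0(K)\ge d$. The maps $u$ form a
projective space of dimension $d-1$, so a general $\eta\in\Ext^1(N^2,\cO)=H^0(N^2)^*$ satisfies
$\eta\cdot u\neq0$ for all $u\ne0$. Let
\[
0\to\cO\to G\to N^2\to0
\]
be the corresponding extension. Then $G$ is positive and $\Hom(K,G)=0$, so $\Ext^1(G,K)=0$. Put
$\cE=K\oplus G$. It is positive of rank $12$, and $\det\cE\cong\det\cV$ because
$\det\cV_0\cong\det K_0\otimes N_0^{\otimes2}$.

Since $\Ext^1(G,K)=0$, the connecting map $\Hom(\cO^2,K^2)\to\Ext^1(N^4,K^2)$ is surjective. So the
twist of the sequence in Lemma~\ref{lem.skew}(3) is a pushout of $0\to\cO^2\to G^2\to N^4\to0$.
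This gives an exact sequence
\[
0\to\cO^2\to\cE^2\to\cV^2\to0 .
\]
Applying $\Hom(X,-)$ with $X$ positive shows that $\cE$ satisfies $(*)$.

Suppose $L(\cE)\ne\varnothing$. Consider the morphism $\Epi(\cE,\cV)\to\PP H^0(\cE)$ sending $\pi$
to the section $f$ that generates its kernel. Its differential is surjective: by \eqref{eq.perp},
the equation $\varphi f+\pi g=0$ has a solution $\varphi$ for every $g\in H^0(\cE)$. The morphism
is therefore dominant. Since $G$ has a nowhere vanishing section, we can choose $\pi$ so that the
$G$-component of $f$ does not vanish at $o$. Then $\pi|_K$ is injective on the fiber at $o$,
contradicting Lemma~\ref{lem.skew}(2). \qed

\section{Line bundles and the partial secant varieties $\Sec_F$}\label{sect.line}

In this section $\cV=\cL$ is an ample line bundle and $n\ge3$.

\subsection{Proof of Theorem~\ref{thm.line}}

Positivity is necessary by Lemma~\ref{lem.pos}(3). Let $\cE\in\Bun$ be positive. A nowhere
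vanishing section of $\cE$ has cokernel $\cL$ and does not split, so it suffices to find one. Since
$H^1(\cE)=0$, every ideal $I$ satisfies
\begin{equation}\label{eq.coker}
\coker\big(H^0(\cE)\to H^0(\cE/I\cE)\big)=H^1(I\cE)\cong\Hom(\cE,I^\vee)^* .
\end{equation}

\emph{Suppose $C$ is integral.} For a point $p$ we have $\fm_p^\vee\in J_1$, so by positivity every
non-zero map $\cE\to\fm_p^\vee$ is surjective. Two such maps, to $\fm_p^\vee$ and $\fm_q^\vee$,
must have the same kernel; otherwise $\cE$ would embed in $\fm_p^\vee\oplus\fm_q^\vee$, contrary to
$n\ge3$. Hence $\fm_p^\vee\cong\fm_q^\vee$, so $p=q$ and the maps are proportional. By
\eqref{eq.coker}, global sections generate the fiber of $\cE$ at all points but at most one, where
they span a line. So a general section vanishes nowhere.

\emph{Suppose $C$ is not integral.} Let $B\cong\PP^1$ be a component, with ideal $I$. Not vanishing
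on $B$ is an open condition on sections, so it suffices to find one section with no zero on $B$.
Positivity and ampleness give $\cE|_B\cong\cO_B(a)\oplus\cO_B(b)$ with $0\le a\le b$ and $b\ge1$.

Since $C$ is Gorenstein, $\mathcal Ext^1(\cO_B,\cO)=0$. So $I^\vee=\cO_{C'}$ for a non-empty curve
$C'\subseteq C$, and $h^0(\cO_{C'})=h^1(I)=1$. The image of a non-zero map $\cE\to\cO_{C'}$ has
$\chi>0$, hence contains the section $1$, so every such map is surjective. Two independent maps
would thus trivialize $\cE|_{C'}$, contrary to the ampleness of $\cL$. By \eqref{eq.coker}, the
image $W$ of $H^0(\cE)$ in $H^0(\cE|_B)$ has codimension $\le1$.

The sections of $\cE|_B$ having a zero form a proper irreducible closed set. Suppose it contains
$W$. Then it equals $W$, which is a hyperplane. If $a\ge1$, it contains the sections of both
summands, which is impossible. So $a=0$ and $W=H^0(\cO_B(b))$; that is, the surjection
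$\cE\to\cO_B$ is zero on global sections.

By duality, this surjection lifts to the middle term of the non-split extension
$0\to\cO\to R\to\cO_B\to0$. The image $R_0$ of the lift satisfies
$0<\chi(R_0)=1+\chi(R_0\cap\cO)$, and $R_0\cap\cO\ne0$ because the extension does not split. By
\eqref{eq.ideal}, $R_0=R$. The extension is locally split, so $R|_B$ is a rank-two bundle of degree
zero. It is a quotient of $\cE|_B$, contradicting $b\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm.sec}}

Let $F\in J_d$ with $1\le d\le\frac n2$, and put $F'=F^\vee\otimes\cL\in J_{n-d}$. Non-zero maps
$u:F'\to\cL$, up to scalars, correspond to the subschemes $D\in|F|$ by $u(F')=I_D\cL$. As in
\cite[\S4]{CKS}, $\xi\in\overline D$ exactly when $\xi$ kills $H^0(I_D\cL)$, i.e., when $u$ lifts to
$\cE_\xi$. Since $\cE_\xi^\vee\otimes\cL\cong\cE_\xi$,
\begin{equation}\label{eq.sec}
\{D\in|F|\mid\xi\in\overline D\}=\PP\Hom(F',\cE_\xi)\cong\PP\Hom(\cE_\xi,F).
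\end{equation}

Put $Z=\Sec_F-\Sec_{d-1}$. By \eqref{eq.sec} and positivity, $\xi\in Z$ if and only if $\cE_\xi$
maps non-trivially to $F$ but to no member of $J_e$ with $e<d$. In that case every non-zero map
$\cE_\xi\to F$ is surjective.

Conversely, suppose $\cE\in\Bun$ surjects onto $F$. The alternating form $\cE\otimes\cE\to\cL$
identifies the kernel with $F'$:
\begin{equation}\label{eq.FF}
0\to F'\to\cE\to F\to0 .
\end{equation}
So $\cE$ is positive and has no non-zero map to a member of $J_e$ with $e<d$. By
Theorem~\ref{thm.line}, $Z$ is the union of the leaves $L(\cE)$ for these $\cE$, all of which are
non-empty.

\emph{The case $\hom(\cE,F)\ge2$.} Two independent surjections have different kernels, so they embed
$\cE$ in $F\oplus F$. Hence $n=2d$, $\cE\cong F\oplus F$, and $F$ is an invertible square root of
$\cL$. This leaf has dimension $n-4$. By \eqref{eq.sec}, its points lie on a pencil of planes
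$\overline D$.

\emph{The case $\hom(\cE,F)=1$.} Endomorphisms of $\cE$ preserve \eqref{eq.FF}. The map
$\End(\cE)\to\End(F')\times\End(F)=\CC^2$ has kernel $\Hom(F,F')$, and it is surjective only if
\eqref{eq.FF} splits.

If $F$ is invertible and $F\not\cong F'$, then $\hom(F,F')=n-2d$. If $F\cong F'$ is invertible,
then $\hom(F,F')=1$ and \eqref{eq.FF} does not split. If $F$ is not invertible, then $C$ is nodal or
cuspidal, with normalization $\nu:\PP^1\to C$, and $F\cong\nu_*\cO_{\PP^1}(d-1)$ and
$F'\cong\nu_*\cO_{\PP^1}(n-d-1)$. In this case $\hom(F,F')=n-2d+1$, and \eqref{eq.FF} does not
split because $\cE$ is locally free.

Thus $\dim\End(\cE)\le n-2d+2$ in all cases, i.e., $\dim L(\cE)\ge2d-2$. But $\Sec_F$ is the image
of a $\PP^{d-1}$-bundle over $|F|$, so it is irreducible of dimension $\le2d-2$. Hence $L(\cE)$ is
open and dense in $\Sec_F$ and has dimension $2d-2$, and there is at most one such $\cE$.

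\emph{Existence of $\cE$ with $\hom(\cE,F)=1$.} For invertible $F$, take $F\oplus F'$ if
$F\not\cong F'$, and the non-split self-extension otherwise. If $F$ is not invertible and $A$ is
sufficiently ample, two general sections generate $F\otimes A$. This gives a surjection
$A^{-1}\oplus A^{-1}\to F$, with kernel $G$ say. Choose $\Delta\in|\cL\otimes A^{\otimes2}|$
supported in the smooth locus. Pushing out along $G\to G(\Delta)$ gives a bundle of determinant
$\cL$ that surjects onto $F$.

This produces the leaves in (1) and (2). By \eqref{eq.FF}, any quotient of $\cE$ in $J_d$ is
isomorphic to $F$ or, when $n=2d$, to $F'$. When $n=2d$, either $F\cong F'$ or
$\cE\cong F\oplus F'$, so $F$ and $F'$ do give the same leaf. This proves the assertion about
repetitions.

Finally, suppose $\xi\notin\Sec_d$, where $d=\lfloor n/2\rfloor$. By \eqref{eq.sec}, $\cE_\xi$ is
stable, hence simple, so its leaf is open in $\PP_\cL$. Leaves have even dimension, so this cannot
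happen for even $n$. For $n=2d+1$ such points exist, because $J_d$ is one-dimensional and so
$\dim\Sec_d\le2d-1$. They form a single leaf because $\PP_\cL$ is irreducible. \qed

\end{document}
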